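# Exact solution of the large-$n$ $O(n)$ model on a three-dimensional film with free surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-consistent Schrödinger problem of the $n=\infty$ $O(n)$ $\phi^4$ model on a three-dimensional film with free surfaces is solved for every thickness and every temperature in the scaling regime. The self-consistent potential exists and is unique. Its spectral data and the Casimir force are given by two scalar integral equations, whose solution is constructed from a planar obstacle problem. Applications include the functional determinant in closed form and the exact high-temperature decay of the force.

## 1. Introduction

The limit $n\to\infty$ of the $O(n)$ $\phi^4$ model is one of the few settings in which critical fluctuations, Goldstone modes and a dimensional crossover can be treated together. On a film $\mathbb R^2\times[0,L]$ with periodic boundary conditions its solution has long been known [1]. Free surfaces are much harder. One must find a potential $v$ such that the kernel $G(z,z';\lambda)$ of $(\mathcal H_v-\lambda)^{-1}$, where $\mathcal H_v=-\partial_z^2+v(z)$, satisfies

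$$\int_0^\infty\big[2p\,G(z,z;-p^2)-1\big]\,dp=-m\qquad(0<z<L).\tag{1.1}$$

Here $m\propto T-T_c$ is the inverse bulk correlation length when it is positive; see section III of [2]. At each surface the potential has the singularity [3, 4]

$$v(z)=v^{\rm sg}(z)+O(1),\qquad v^{\rm sg}(z)=-\frac1{4z^2}+\frac az,\qquad a=\frac{4m}{\pi^2}.\tag{1.2}$$

We solve this problem for all $L>0$ and all real $m$. The solution is encoded in a number $\mu>0$ and two functions $\alpha(q)\in(0,\pi)$ and $\beta(q)>0$ of $q>\mu$. They obey the *phase equations*

$$\beta(q)=Lq+\frac{2q}\pi\,{\rm P}\!\!\int_\mu^\infty\frac{\alpha(s)\,ds}{s^2-q^2},\qquad
\cot\alpha(q)=\frac{2q}\pi\,{\rm P}\!\!\int_\mu^\infty\frac{\coth\beta(s)\,ds}{s^2-q^2},\tag{1.3}$$

$$m=\mu-\int_\mu^\infty\omega(q)\,dq,\qquad \omega=\coth\beta-1.\tag{1.4}$$

Neither the potential nor its eigenfunctions appear here. The eigenvalues follow from a quantisation condition of Bethe type. The reduced Casimir force per unit area and per component is

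$$\mathcal F_C=-\frac1{4\pi}\Big(J-\frac{m_+^3}6\Big),\qquad
J=\int_\mu^\infty(q^2-\mu^2)\,\omega(q)\,dq+\frac{\mu^2(4\mu-3m)}6,\tag{1.5}$$

where $m_+=\max(m,0)$.

Earlier exact solutions concern the half-line. Bray and Moore [3] found $v=-1/(4z^2)$ for $L=\infty$ and $m=0$. Rutkevich and Diehl [2] determined the scattering data for $L=\infty$ and all $m$. In the companion paper [5], which is our starting point, they adapted the Gel'fand–Levitan formalism [6] to the singularity (1.2) and derived trace formulae.

For finite $L$ there are expansions near the surfaces and for $mL\to-\infty$ [2, 4], and there are numerical solutions [7–9]. The latter give the critical Casimir amplitude

$$\Delta_C=-0.01077340685024782(1).\tag{1.6}$$

An analytic determination of the spectrum at finite $L$ was left as an open problem in [8], even at $m=0$; see also the reviews [10, 11]. The two-dimensional $CP^{N-1}$ model on an interval leads to a related but different gap equation [12].

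The mechanism behind our solution is that, for a self-consistent potential, the Stieltjes transform of $G(z,z;\cdot)$ along the negative axis is a sum of two squares of solutions. It is thus a squared amplitude in the sense of Milne [13]. We construct the associated phase as the conformal map onto the non-contact set of an obstacle problem. The use of conformal mapping and reflection in planar obstacle problems goes back to Lewy and Stampacchia [14]. As in [2], we take the continuum equation (1.1) as the definition of the scaling limit. Convergence of lattice models to it is not discussed.

Section 2 fixes the setting and solves the phase equations. Section 3 contains the two main theorems and their proofs. Section 4 gives an application and several comparisons with known results, and section 5 concludes.

## 2. The film problem and an associated obstacle problem

### 2.1. Definitions and background

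We write $\lambda=k^2$ with ${\rm Re}\,k\ge0$. The point $\lambda=-p^2$ is approached from above, so that $k=ip$. Constants $C$ may depend on $m$ and $L$.

A real continuous $v$ on $(0,L)$ is *admissible* if $v(z)-v^{\rm sg}(z)$ and $v(L-z)-v^{\rm sg}(z)$ remain bounded as $z\to0$. Symmetry is not assumed. Let $\varphi\simeq\sqrt z$ and $\varphi_R\simeq\sqrt{L-z}$ be the regular solutions of $\mathcal H_v\varphi=\lambda\varphi$ at the two ends. They define the Friedrichs realisation of $\mathcal H_v$, and

$$D(\lambda)=\varphi_R\varphi'-\varphi_R'\varphi,\qquad G(z,z';\lambda)=\varphi(z_<)\varphi_R(z_>)/D(\lambda).$$

The Wronskian $D$ is the functional determinant of $\mathcal H_v-\lambda$. We call $v$ *self-consistent* if $\mathcal H_v>0$ and (1.1) holds.

We use three standard estimates. For $z\le z_1<L$ one has [15]

$$|\varphi|\le C\Big(\frac z{1+|k|z}\Big)^{1/2}e^{|{\rm Im}\,k|z},\qquad
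|\varphi'|\le C\Big(\frac{1+|k|z}z\Big)^{1/2}e^{|{\rm Im}\,k|z}.\tag{2.1}$$

For fixed $z$ and $p\to\infty$ with $|\arg p|\le\pi/4$,

$$\varphi(z,-p^2)=\frac{e^{pz}}{\sqrt{2\pi p}}\Big[1+\frac{V(z)+a(\ln 8p+\gamma_E)}{2p}+o(p^{-1})\Big],\tag{2.2}$$

$$G(z,z;-p^2)=\frac1{2p}\big[1+O(p^{-2})\big],\tag{2.3}$$

where $V(z)=\lim_{\eta\to0}[\int_\eta^zv+1/(4\eta)+a\ln\eta]$. Equation (2.2) follows from the Whittaker solution for $v^{\rm sg}$ and the Volterra equation for the bounded remainder. Both (2.1) and (2.2) involve $v$ only on $(0,z]$. Equation (2.3) follows by comparison with a cut-off free kernel. It needs only local boundedness of $v$ and the operator bound $\|G\|\le|p|^{-2}$.

We also need two facts from function theory.

**(A)** Call $f$ *tame* if it is holomorphic off the real axis and $|f|\le Ce^{C|k|}(1+|{\rm Im}\,\lambda|^{-j})$ for some $j$. A tame entire function has order at most $1/2$. To see this, apply the maximum principle to $(\lambda^2-r^2)^jf$, using $|\lambda^2-r^2|=2r|{\rm Im}\,\lambda|$ on $|\lambda|=r$. By the Phragmén–Lindelöf theorem, such a function vanishes if it tends to zero along the imaginary axis.

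**(B)** Let $f$ be holomorphic in a punctured disc about $0$ and real on the real axis, with ${\rm Im}\,f$ bounded below in the upper half-disc. Then $f$ has at most a simple pole. Indeed, $|\sin j\theta|\le j\sin\theta$ on $(0,\pi)$, so every sine coefficient of ${\rm Im}\,f(re^{i\theta})$ is $O(1/r)$, like the first.

### 2.2. Regular solutions of the phase equations

A $C^1$ solution of (1.3), (1.4) is *regular* if $\omega$ is bounded and, as $q\to\infty$, $\omega$ decays exponentially while $\alpha'$ and $\beta'$ grow at most polynomially. For ${\rm Re}\,\kappa>0$ put

$$W(\kappa)=L\kappa+\frac{2\kappa}\pi\int_\mu^\infty\frac{\alpha(q)\,dq}{q^2+\kappa^2},\qquad
R(\kappa)=\frac{2\kappa}\pi\int_\mu^\infty\frac{\coth\beta(q)\,dq}{q^2+\kappa^2}.\tag{2.4}$$

We also regard $W$ and $R$ as functions of $\lambda=\kappa^2+\mu^2$. Their boundary values from ${\rm Im}\,\lambda>0$ are positive for $\lambda>\mu^2$, and positive multiples of $i$ for $0<\lambda<\mu^2$. At $\lambda=-p^2$, that is at $\kappa=iq$ with $q^2=p^2+\mu^2$, equations (1.3) say that

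$$W=\alpha+i\beta,\qquad R=\coth\beta+i\cot\alpha.\tag{2.5}$$

Insert $\coth\beta=1+\omega$ in (2.4). The first term gives $(2/\pi)\arctan(\kappa/\mu)$. The second can be expanded in the moments of $\omega$, uniformly up to the imaginary axis, because $\omega$ and $\omega'$ decay exponentially. With (1.4) and (1.5) we obtain

$$R=1-\frac2\pi\Big(\frac mk+\frac J{k^3}\Big)+O(k^{-5}).\tag{2.6}$$

Hence $\alpha=\pi/2-2m/(\pi q)+O(q^{-3})$. The first two terms can be integrated explicitly in (2.4). The remainder contributes ${\rm const}/\kappa+O(\kappa^{-3}\ln\kappa)$, since a polynomially bounded derivative costs only a logarithm in the principal value. Thus, for some real $b$ and uniformly in ${\rm Re}\,k\ge0$,

$$W=Lk+\frac\pi2-\frac{a\ln k+b}k+O(k^{-3}\ln k).\tag{2.7}$$

On the half-strip $S=\{w=\alpha+i\beta:\ 0<\alpha<\pi,\ \beta>0\}$ define

$$U(w)=\ln(2\sin\alpha\sinh\beta).$$

This function is strictly concave, with gradient $(\cot\alpha,\coth\beta)$. At $\lambda=-p^2$, equation (2.7) gives

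$$U(W)=Lp+\frac{a\ln p+b}p-\frac{2m^2}{\pi^2p^2}+O(p^{-3}\ln p).\tag{2.8}$$

Now take two regular solutions with the same $m$ and with thicknesses $L_1$ and $L_2$. Let $\Delta$ denote the second value minus the first, at equal $\lambda$. On the negative axis put $B_{12}=\nabla U(W_1)\cdot\Delta W-\Delta U$. This quantity is nonnegative, and it vanishes only where $W_1=W_2$.

**Lemma 2.1 (Comparison).** *One has*

$$\int_0^\infty\big[p(\Delta U-p\,\Delta L)-\Delta b\big]dp+m\,\Delta b\ \le\ J_1\Delta L-\int_0^\infty pB_{12}\,dp,\tag{2.9}$$

$$\int_0^\infty p\,(B_{12}+B_{21})\,dp\ \le\ -\Delta J\,\Delta L.\tag{2.10}$$

*In particular, there is at most one regular solution for given $m$ and $L$.*

To prove this, consider $X=R_1\Delta W-(k-2m/\pi)\Delta L+\Delta b/k$ in the upper half-plane. By (2.6) and (2.7),

$$X=\frac{2(m\,\Delta b-J_1\Delta L)}{\pi\lambda}+O(k^{-3}\ln k).$$

Near $\lambda=0$ the functions $R_1$ and $\Delta W$ have bounded real parts, so they are locally in the Hardy class $H^2$. Cauchy's theorem therefore gives

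$$\int_{\mathbb R}{\rm Im}\,X\,d\lambda=2(J_1\Delta L-m\,\Delta b).$$

On the positive axis, ${\rm Im}\,X={\rm Im}(R_1W_2)\ge0$. On the negative axis, (2.5) gives ${\rm Im}\,X=\Delta U+B_{12}-p\,\Delta L-\Delta b/p$. This proves (2.9). Adding the same inequality with the indices exchanged yields (2.10). If $\Delta L=0$, it follows that $W_1=W_2$ on the negative axis, and hence everywhere. Then $\mu_1=\mu_2$ as well, since $\mu^2$ is the zero of $W$. ∎

### 2.3. The obstacle problem

Fix $x\in\mathbb R$, and let $Q$ be the quadrant $\alpha,\beta>0$. Put $\chi=\max(U-x,0)$ on $S$ and $\chi=0$ on $Q\setminus S$. Where $\chi>0$ we have $\sinh\beta>e^x/2$. Thus $0\le\chi_\beta\le C_0$ and $\chi\le C_0\beta$ for some $C_0$.

Let $h$ be the least superharmonic majorant of $\chi$ on $Q$. By the classical theory of the obstacle problem [16, 17], $h$ is positive, belongs to $C^1(Q)$, and vanishes continuously on both half-axes. It is harmonic outside the closed *contact set* $\Sigma=\{w\in S:h=U-x\}$, and $\nabla h=\nabla U$ on $\Sigma$.

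Minimality implies a comparison rule. If $u\ge\chi$ is superharmonic on an open set $O\subset Q$ and $u\ge h$ on $\partial O\cap Q$, then $u\ge h$ on $O$. Otherwise, replacing $h$ by $\min(u,h)$ on $O$ would give a smaller majorant.

We also use the coordinate $c=-\cos w=\xi+iy$, which maps $S$ onto the upper half-plane. In this coordinate $y=\sin\alpha\sinh\beta$ and $U=\ln2y$. Put $y_0=e^{x+1}/2$.

**Lemma 2.2 (Shape of the contact set).**

1. *One has $0\le h_\beta\le C_0$, and $\Sigma\subset\{\alpha\le\pi-\delta\}$ for some $\delta>0$.*
2. *In $S$ one has $h_\xi\ge0$. Moreover, $h_y(\xi,0)\to1/y_0$ as $\xi\to-\infty$.*
3. *One has $\Sigma=\{y>y_0,\ \xi\le g(y)\}$, where $g$ is locally bounded on $(y_0,\infty)$ and $g(y)\le Cy$.*

For $t>0$, the function $h(w+it)$ is a superharmonic majorant of $\chi$, so $h_\beta\ge0$. Comparison with $h(w-it)+C_0t$ on $\{\beta>t\}$ gives $h_\beta\le C_0$. On the line $\alpha=\pi/2$ we have $h\ge\chi\ge\beta-C$. The Phragmén–Lindelöf principle extends $h\ge\beta-C$ to the quadrant $\alpha\ge\pi/2$. On the part of $\Sigma$ in that quadrant, $\sin\alpha$ is therefore bounded below. This proves the first assertion. It also shows that $\xi/y=-\cot\alpha\coth\beta\le C$ on $\Sigma$.

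The boundary values of $h$ on the real $c$-axis vanish for $\xi\le1$, are nondecreasing, and are $O(\ln\xi)$ at infinity. Comparison with $h(c+t)$ on $S$ gives $h_\xi\ge0$.

The least superharmonic majorant of $\chi$ in the half-plane is invariant under horizontal translations. Hence it is the concave envelope $\hat h(y)$, which equals $y/y_0$ for $y\le y_0$ and $\ln 2y-x$ for $y\ge y_0$. Let $\Pi$ be the Poisson integral of the boundary values of $h$. Minimality of $\hat h$ and the comparison rule give

$$\hat h\le h\le\hat h+\Pi,\qquad \Pi\le Cy\,\frac{\ln|\xi|}{|\xi|}\quad(\xi\le-2).\tag{2.11}$$

This proves the second assertion.

In the strip $0<y<y_0$, the function $h-\hat h$ is harmonic and positive. A contact point on $y=y_0$ would be a zero of this function and of its gradient, contrary to Hopf's lemma. Thus $\Sigma\subset\{y>y_0\}$.

Finally we use the nondegeneracy argument of [17]. The function $u=h-U+x$ has $c$-Laplacian $y^{-2}$ where it is positive. Suppose that $u(c_1)>0$ at $c_1=\xi_1+iy_1$, with $r=y_1-y_0>0$. Apply the maximum principle to $u-|c-c_1|^2/[4(y_1+r)^2]$ on $\{u>0,\ |c-c_1|<r\}$. It gives

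$$\max_{|c-c_1|=r}u>\frac{r^2}{4(y_1+r)^2}.$$

By (2.11) this is impossible for sufficiently negative $\xi_1$, locally uniformly in $y_1>y_0$. Together with $u_\xi\ge0$, this proves the third assertion. ∎

### 2.4. The conformal map

**Proposition 2.3 (Solution of the phase equations).** *For every $L>0$ and $m\in\mathbb R$ there is a regular solution. With $c=-\cos W$, the functions*

$$\mathcal D=\frac{2\sin W}{\pi R},\qquad E=c-\tfrac12\mathcal D\ln\lambda\tag{2.12}$$

*are entire in $\lambda$, and $c$, $\mathcal D$ and $1/\mathcal D$ are tame. Furthermore,*

$$\mathcal D(\lambda)=\frac{e^{mL+1}}\pi\prod_{\nu\ge1}\Big(1-\frac\lambda{\varepsilon_\nu}\Big),\qquad \varepsilon_\nu=\mu^2+\kappa_\nu^2,\qquad W(\kappa_\nu)=\pi\nu.\tag{2.13}$$

We start from an arbitrary $x$ and show in the last step that the resulting solution has $m=x/L$.

*The domain.* Let $\Omega$ be the right half-plane with $\Sigma$ and its complex conjugate removed. By Lemma 2.2, $\Omega$ and its complement in the sphere are connected, so $\Omega$ is simply connected. Extend $h$ as an odd function of $\beta$. Then $\tilde R=h_\beta+ih_\alpha$ is holomorphic on $\Omega$ and satisfies $0<{\rm Re}\,\tilde R\le C_0$. It takes the values $\coth\beta+i\cot\alpha$ continuously on $\partial\Sigma$. It continues as an odd function across the imaginary axis. By Hopf's lemma, its only zero there is a simple one at $0$.

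Let $W$ map ${\rm Re}\,\kappa>0$ conformally onto $\Omega$ and carry $(0,\infty)$ increasingly onto itself. Put $R=\tilde R\circ W$. By reflection, $W$ maps an interval $i(-\mu,\mu)$ onto the imaginary axis. Here $\mu<\infty$, since otherwise $W$ would be linear. Set $\lambda=\kappa^2+\mu^2$.

*Boundary correspondence.* We claim that $W$ is bounded near each point $iq$ with $q>\mu$. In the $c$-plane take the bounded domains $\{y_1<y<y_2,\ g(y)<\xi<\xi_2\}$, with $y_0<y_1<y_2$ and $\xi_2>Cy_2$. Each is cut off from $\Omega$ by a cross-cut made of three segments. The preimage of a cross-cut is a cross-cut [18, Proposition 2.14]. So the preimage of the domain adjoins an arc of $i[\mu,\infty]$, and $W$ is bounded near the interior points of that arc.

These arcs increase as $y_1\downarrow y_0$ and $y_2,\xi_2\uparrow\infty$. Every point of $\partial\Sigma$ has a neighbourhood whose intersection with $\Omega$ lies in one of the domains. Hence $W\to\infty$ on any open interval of $i(\mu,\infty)$ that misses all the arcs. Such an interval would force $1/W\equiv0$, and the claim follows.

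*Reflection.* Since $W$ and $R$ are odd in $\kappa$, the functions (2.12) are holomorphic on $\mathbb C\setminus(-\infty,0]$. They are real for $\lambda>0$. As $\lambda$ approaches the negative axis, $W$ approaches a compact part of $\partial\Sigma$. The identity $\sin w=y(\coth\beta+i\cot\alpha)$ then shows that $\mathcal D-2y/\pi\to0$. Consequently both ${\rm Im}\,\mathcal D$ and ${\rm Im}\,E$ tend to zero.

By Schwarz reflection, $\mathcal D$ and $E$ are holomorphic on $\mathbb C\setminus\{0\}$. It follows that $c$, $W$ and $R$ are analytic up to the negative axis. Their boundary values define real-analytic functions $\alpha(q)$ and $\beta(q)$ that satisfy (2.5), and

$$\pi\mathcal D(-p^2)=2y=e^{U(W)}.\tag{2.14}$$

*Integral representations.* Since ${\rm Re}\,R$ is bounded, Poisson's formula gives the second equation of (2.4). The Herglotz representation of $W$ gives the first, with some coefficient $L'\ge0$ in place of $L$ and with possible atoms at $\pm i\mu$. An atom would make ${\rm Im}\,W$ negative at nearby points of the first quadrant, so there is none. Also $L'>0$, because ${\rm Re}\,W$ is unbounded. We rescale $\kappa$ so that $L'=L$. Now (1.3) holds.

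*The point $\lambda=0$.* Since $\alpha\le\pi-\delta$, equation (2.4) shows that $W\in S$ for small $\lambda$ in the upper half-plane. There $2/(\pi\mathcal D)=h_y+ih_\xi$ has nonnegative imaginary part. As $\lambda\downarrow0$ we have $c\to-\infty$, so this function tends to $1/y_0$ by Lemma 2.2. By (B), $\mathcal D$ is holomorphic at $0$, and

$$\mathcal D(0)=2y_0/\pi=e^{x+1}/\pi.$$

Since ${\rm Im}\,c>0$ in the upper half-disc, (B) also applies to $E$. A simple pole would make ${\rm Re}\,c\to+\infty$ on one side of $0$. But $c\le-1$ on the right and ${\rm Re}\,c\le Cy=O(1)$ on the left. So $E$ is entire.

*Growth and regularity.* In the upper half-plane, each of $R$, $W$ and $e^{i(W-L\kappa)}$ takes values in a half-plane. Hence $|R|^{\pm1}$, $1/{\rm Im}\,W$ and $|e^{\pm i(W-L\kappa)}|$ are at most $C(1+|\lambda|^2)/{\rm Im}\,\lambda$. This proves the tameness assertions. Hadamard's theorem now gives (2.13), with $x$ in place of $mL$.

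Since $0<W-L\kappa<\pi$ for $\kappa>0$, we have $\pi(\nu-1)<L\kappa_\nu<\pi\nu$. The product formula and $\sinh\beta\ge y$ yield

$$\frac\mu q\,\frac{\sinh Lq}{\sinh L\mu}\le\frac y{y_0}\le\frac q\mu\,\frac{\sinh Lq}{\sinh L\mu},\qquad \omega\le\frac1{2y^2}.\tag{2.15}$$

Thus $\omega$ is bounded and decays exponentially.

Next, $c/\mathcal D=-\frac\pi2R\cot W$ is bounded by a power of $C(1+|\lambda|^2)/|{\rm Im}\,\lambda|$. Apply the device in (A) to $E/\mathcal D$ on unit discs centred on the negative axis. It shows that $c/\mathcal D$ and its derivative grow at most polynomially there. Also $\mathcal D'/\mathcal D$ is bounded there, and $|R|\ge1$. Therefore $dW/d\lambda=2c'/(\pi\mathcal DR)$ grows at most polynomially. We have obtained a regular solution, with $m$ defined by (1.4).

*The value of $m$.* The function $h\circ W-{\rm Im}\,W$ is harmonic in the first $\kappa$-quadrant and is $O(|\kappa|)$ at infinity. It vanishes on the real axis. It tends to $-x$ along the imaginary axis, because $h=U-x$ there and $\alpha\to\pi/2$. By the Phragmén–Lindelöf principle it is bounded at infinity, so it tends to $-x/2$ along the diagonal. On the other hand, it equals ${\rm Im}\int_0^\kappa(R-1)\,dW$. By (2.6) and (2.7), this tends to $-mL/2$ along the diagonal. Hence $mL=x$. ∎

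## 3. The exact solution, the Casimir force, and their proofs

From now on, $\mu$, $\alpha$, $\beta$, $W$ and $R$ belong to the unique regular solution of (1.3), (1.4).

**Theorem 3.1 (Exact solution of the film problem).** *For every $L>0$ and $m\in\mathbb R$ there is exactly one admissible self-consistent potential. It satisfies $v(z)=v(L-z)$. Its eigenvalues and the squared norms $\varkappa_\nu=\int_0^L\varphi(z,\varepsilon_\nu)^2dz$ are given by*

$$\varepsilon_\nu=\mu^2+\kappa_\nu^2,\qquad W(\kappa_\nu)=\pi\nu,\qquad
\varkappa_\nu=\frac{W'(\kappa_\nu)}{\pi\kappa_\nu R(\kappa_\nu)}\qquad(\nu=1,2,\dots).\tag{3.1}$$

*Its functional determinant is $D=2\sin W/(\pi R)$. In particular,*

$$D(0)=\frac{e^{mL+1}}\pi.\tag{3.2}$$

*The potential itself is obtained from the linear equations (3.4)–(3.6) below.*

For the proof we take (3.1) as the definition of $\varepsilon_\nu$ and $\varkappa_\nu$, and construct a potential with these data. The principal part of $c/\mathcal D$ at $\varepsilon_\nu$ is then $1/[\varkappa_\nu(\varepsilon_\nu-\lambda)]$.

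*Step 1: the Gel'fand–Levitan kernel.* Let $\mathring\varphi$ be the regular solution for $v^{\rm sg}$ on the half-line. Its spectral measure $\mathring\rho$ has density $1/(1+e^{\pi a/k})$ on $\lambda>0$. For $a<0$ it also has atoms of finite total mass at the points $-a^2/(2\nu-1)^2$ [5, section 4].

Let $F$ be real entire and $O(|\lambda|^{-2}e^{2z_1|{\rm Im}\,k|})$, with $z_1<L$. Apply the residue theorem to $Fc/\mathcal D$. Above the real axis write $-\cot W=i+2i/(e^{-2iW}-1)$, and rotate the contour for the second term to $\Gamma=\mu^2+i[0,\infty)$. This gives the Abel–Plana formula

$$\sum_\nu\frac{F(\varepsilon_\nu)}{\varkappa_\nu}=\frac12\int_{\mu^2}^\infty RF\,d\lambda+{\rm Re}\int_\Gamma\frac{RF\,d\lambda}{e^{-2iW}-1}=:\int F\,d(\mathring\rho+\sigma).\tag{3.3}$$

The last equality defines a complex measure $\sigma$ on $\mathbb R\cup\Gamma\cup\bar\Gamma$, with the real part written as half the sum of two conjugate integrals.

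Because $a=4m/\pi^2$, equation (2.6) gives $R/2-1/(1+e^{\pi a/k})=O(k^{-3})$. On $\Gamma$ we have $W=Lk+O(1)$. Hence $\int e^{2z|{\rm Im}\,k|}\,d|\sigma|<\infty$ for every $z<L$. By (2.1), the real symmetric kernel

$$K(z,z')=\int\mathring\varphi(z,\lambda)\mathring\varphi(z',\lambda)\,d\sigma(\lambda)\tag{3.4}$$

is $C^1$ on $(0,L)^2$. For $z'\le z\le z_1$ it satisfies $|K|\le C\sqrt{zz'}$ and $|\partial_zK|\le C$.

For real $f\in C_c^\infty(0,z_1)$, put $\hat f(\lambda)=\int f\mathring\varphi\,dz$. Taking $F=\hat f^2$ in (3.3) gives

$$\langle f,(1+K)f\rangle=\sum_\nu\hat f(\varepsilon_\nu)^2/\varkappa_\nu .$$

This extends by continuity to $L^2(0,z_1)$. If the sum vanishes, then $\hat f/\mathcal D$ is entire and tame, and it decays along the imaginary axis. By (A), $f=0$. Since $K$ is compact, $1+K$ has a positive lower bound on $L^2(0,z_1)$.

*Step 2: the potential.* By Step 1, the Gel'fand–Levitan equation

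$$K(z,z')+P(z,z')+\int_0^zP(z,s)K(s,z')\,ds=0\qquad(0<z'\le z<L)\tag{3.5}$$

has a unique solution. The equation and its $z$-derivative give $|P|\le C\sqrt{zz'}$ and $|\partial_zP|\le C$ for $z\le z_1$. Setting $z'=z$ in (3.5) then shows that $dP(z,z)/dz$ is continuous and bounded on $(0,z_1]$. Define

$$v(z)=v^{\rm sg}(z)+2\frac{d}{dz}P(z,z),\qquad \varphi(z,\lambda)=\mathring\varphi(z,\lambda)+\int_0^zP(z,s)\mathring\varphi(s,\lambda)\,ds.\tag{3.6}$$

Then $\varphi$ is the regular solution for $v$. To verify this, first restrict $\sigma$ to a large disc. The kernel $K$ is then smooth for $z,z'>0$, and $P(z,\cdot)$ is a superposition of regular solutions. As in the classical argument [6], differentiating (3.5) twice shows that $[\partial_z^2-\partial_s^2-v(z)+v^{\rm sg}(s)]P(z,s)$ solves the homogeneous equation. It therefore vanishes, which implies $\mathcal H_v\varphi=\lambda\varphi$. The boundary terms at $s=0$ are Wronskians of regular solutions and are zero, as in [5, section 2]. As the disc grows, the bounds above make $v-v^{\rm sg}$ and $\varphi$ converge uniformly on $(0,z_1]$. So the differential equation persists in the limit.

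*Step 3: the Weyl solution.* By (3.5), the operator $(1+P)(1+K)(1+P^*)-1$ has a triangular kernel. This kernel is also symmetric, so it vanishes. Hence $Tf=(\int f\varphi(\cdot,\varepsilon_\nu)\,dz)_\nu$ extends to an isometry from $L^2(0,L)$ into $\ell^2$ with weights $1/\varkappa_\nu$.

Put $G=T^*(\varepsilon_\nu-\lambda)^{-1}T$. Integration by parts gives $G(\mathcal H_v-\lambda)f=f$ whenever $f$ obeys the regular boundary condition at $0$ and vanishes near $L$. Let $\theta$ be a second solution, entire in $\lambda$, with $\theta\varphi'-\theta'\varphi=1$. Then $G$ agrees with the kernel $\varphi(z_<)\theta(z_>)$ on compactly supported $f$ with $\int f\varphi=0$. By symmetry, the two kernels differ by a multiple of $\varphi(z)\varphi(z')$. Thus

$$G(z,z';\lambda)=\varphi(z_<,\lambda)\,\psi(z_>,\lambda)$$

for a solution $\psi$ with $\psi\varphi'-\psi'\varphi=1$. This solution is meromorphic in $\lambda$, with principal parts $\varphi(z,\varepsilon_\nu)/[\varkappa_\nu(\varepsilon_\nu-\lambda)]$.

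The inequality $\|\varphi\|_{L^2(0,z)}\|\psi\|_{L^2(z,L)}\le\|G\|\le1/|{\rm Im}\,\lambda|$ and Gronwall's lemma show that $\psi(z,\cdot)$ is tame. Since $\|G\|\le1/|\lambda|$ for ${\rm Re}\,\lambda\le0$, estimate (2.3) applies. Along the imaginary axis, (2.2), (2.3), (2.6) and (2.7) now give

$$|\varphi|\asymp|k|^{-1/2}e^{z|{\rm Im}\,k|},\qquad|\psi|\asymp|k|^{-1/2}e^{-z|{\rm Im}\,k|},\qquad|\mathcal D|\asymp e^{L|{\rm Im}\,k|}.\tag{3.7}$$

*Step 4: the second surface.* We use an entire-function argument of the kind found in [19]. The solution $u=\mathcal D\psi$ is entire in $\lambda$. At $\varepsilon_\nu$ it equals $c(\varepsilon_\nu)\varphi=\pm\varphi$. Therefore

$$\big[\varphi(z)\varphi(L-z)-u(z)u(L-z)\big]/\mathcal D$$

is entire. It is tame, and by (3.7) it tends to zero along the imaginary axis. So it vanishes identically.

Differentiating $\varphi(z)/u(z)=u(L-z)/\varphi(L-z)$ in $z$ gives $u(z)^2=\varphi(L-z)^2$. Both functions are positive for large negative $\lambda$, so $u(z)=\varphi(L-z)$. It follows that $v$ is symmetric and admissible, that $u=\varphi_R$, and that $\mathcal D=D$. Thus $G$ is the Friedrichs Green's function and $\mathcal H_v>0$. The spectral data are (3.1), and (3.2) follows from (2.13).

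*Step 5: self-consistency.* For fixed $z$ write $G=G(z,z;\lambda)$ and define

$$Y=\Big(\psi-\frac cD\varphi\Big)^2+\Big(\frac\pi2R\varphi\Big)^2=\psi^2+\frac{\varphi^2}{D^2}-\frac{2c}DG,\qquad
Z=\int_0^\infty\frac{G(z,z;-s)}{s+\lambda}\,ds.$$

The first form of $Y$ shows that it has no poles at the $\varepsilon_\nu$. The second form and (2.12) show that $Y+G\ln\lambda$ is holomorphic near $(-\infty,0]$. The same is true of $Z+G\ln\lambda$. Hence $Y-Z$ is entire, and it is tame.

Along the imaginary axis, $\psi^2$ and $\varphi^2/D^2$ are exponentially small. Using $-2c/D=\pi R\cot W$, (2.3) and (2.6), we find there

$$Y=\frac\pi{2k}-\frac m{k^2}+O(k^{-3}).$$

By (2.3) and dominated convergence,

$$Z=\frac\pi{2k}+\frac1{k^2}\int_0^\infty\big[2pG(z,z;-p^2)-1\big]dp+o(k^{-2}).$$

Fact (A) gives $Y=Z$. Comparing the coefficients of $k^{-2}$ yields (1.1).

*Step 6: uniqueness.* This is the continuum form of the concavity argument for lattice models [2, 8]. Let $v_2$ be any admissible self-consistent potential, with Green's function $G_2$. Then $d=v_2-v$ is bounded. At $\lambda=-s$ both resolvents are positive, with squared Hilbert–Schmidt norms $O((1+s)^{-3/2})$. Equation (1.1), Fubini's theorem and the resolvent identity give

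$$0=\int_0^L\!dz\,d(z)\int_0^\infty\!ds\,(G-G_2)(z,z;-s)=\int_0^\infty\big\|G^{1/2}\,d\;G_2^{1/2}\big\|_{\rm HS}^2\,ds.$$

Hence $d=0$, and the proof of Theorem 3.1 is complete. ∎

We turn to thermodynamics. With a cutoff $\Lambda$ on the parallel momentum and a cutoff $\eta$ at the surfaces, the reduced free energy per unit area and per component is

$$f_{\Lambda,\eta}(L)=\frac1{4\pi}\int_0^\Lambda p\,\big[\ln D(-p^2)-pL\big]dp-\frac{\Lambda-m}{8\pi}\int_\eta^{L-\eta}v\,dz.\tag{3.8}$$

This is the usual large-$n$ functional at infinite bare coupling [2, 4], with the critical bulk term subtracted. Its stationarity condition becomes (1.1) as $\Lambda\to\infty$. The corresponding bulk density is $f_b=m_+^3/(24\pi)$ [2].

**Theorem 3.2 (Casimir force).** *Fix $m$. The differences $f_{\Lambda,\eta}(L_2)-f_{\Lambda,\eta}(L_1)$ converge as $\eta\to0$ and then $\Lambda\to\infty$, and so define $f(L)$ up to a constant. This function is continuously differentiable and strictly concave, with*

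$$f'(L)=\frac J{4\pi}.$$

*The Casimir force $\mathcal F_C=f_b-f'(L)$ is therefore given by (1.5). It is strictly negative for all $m$ and $L$.*

To prove this, note that $D=\varphi(L/2)^2/G(L/2,L/2)$ by symmetry. Insert (2.2) and (2.3), and compare with (2.8) and (2.14). The result is the trace formula

$$b=V(L/2)+a(\gamma_E+\ln8).$$

So the difference of the two integrals of $v$ in (3.8) tends to $2\Delta b$ as $\eta\to0$. By (2.8), the limit $\Lambda\to\infty$ exists, and $4\pi\Delta f$ is precisely the left side of (2.9). Thus

$$f(L_2)-f(L_1)<\frac{J_1}{4\pi}(L_2-L_1)\qquad(L_2\ne L_1).$$

Hence $f$ is strictly concave, $J/(4\pi)$ is a supergradient of $f$, and $J$ decreases with $L$.

For differentiability it suffices to show that $J$ is continuous. Let $L_2\to L_1$. The right side of (2.10) tends to zero, so along a subsequence $\omega_2\to\omega_1$ for almost every $p$. Equations (1.4) and (2.15) give $\mu_2-m\le C(1+\mu_2^{-2})$, so $\mu_2$ stays bounded. Then (2.15) supplies a common exponentially decaying majorant for $\omega_2$. Every limit point $\mu_*$ of $\mu_2$ therefore satisfies

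$$m=\mu_*-\int_0^\infty\frac{\omega_1\,p\,dp}{\sqrt{p^2+\mu_*^2}}.$$

The right side increases strictly with $\mu_*$, so $\mu_*=\mu_1$. Dominated convergence now gives $J_2\to J_1$.

Finally, $\omega>0$ implies $\mu>m$. For $m\le0$ both terms of $J$ are positive. For $m\ge0$,

$$J-\frac{m^3}6=\int_\mu^\infty(q^2-\mu^2)\,\omega\,dq+\frac{(\mu-m)(4\mu^2+\mu m+m^2)}6>0.\tag{3.9}$$

This completes the proof. ∎

The sign agrees with the general argument from reflection positivity [20]. The phase equations are scale covariant, so $\mathcal F_C=L^{-3}\vartheta(mL)$. The Casimir amplitude is $\Delta_C=\vartheta(0)/2$, and we obtain the following.

**Corollary 3.3 (Critical Casimir amplitude).** *For the regular solution with $L=1$ and $m=0$,*

$$\Delta_C=-\frac1{8\pi}\Big[\int_\mu^\infty q^2\big(\coth\beta(q)-1\big)\,dq-\frac{\mu^3}3\Big].$$

## 4. Applications and checks

### 4.1. The force at high temperature

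The decay of the force for $x=mL\to\infty$ was previously known in the form $e^{-2x+O(\ln x)}$ [10]. The phase equations determine the prefactor.

**Corollary 4.1.** *As $x\to+\infty$,*

$$\vartheta(x)=-\frac\pi4\,\frac{x^2e^{-2x-2}}{\ln^2x}\,[1+o(1)].$$

Take $L=1$ and put $t=q-\mu$. By (2.15), $\omega\le Ce^{-2x}(1+t)^2e^{-2t}$, and $y/y_0\to e^t$ for fixed $t$. Since $\sinh\beta\ge y_0\to\infty$, we have $\omega=[1+o(1)]\sin^2\!\alpha/(2y^2)$ uniformly in $t$.

By (1.3), $\cot\alpha$ equals $\pi^{-1}\ln(1+2\mu/t)$ plus the Hilbert transform of $\omega$. This transform has $L^2$ norm $O(e^{-2x})$. So its modulus is at most $1$ outside a set of measure $O(e^{-4x})$, whose contribution is negligible. Off that set, $\sin\alpha\,\ln x$ tends to $\pi$ for fixed $t$ and is bounded for $t\le\sqrt x$. Dominated convergence gives

$$\mu-x=\int\omega\,dq\simeq\frac{\pi^2e^{-2x-2}}{\ln^2x}.$$

In (3.9) the integral is $O(xe^{-2x})$, while the second term is asymptotic to $x^2(\mu-x)$. This proves the corollary. ∎

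The remaining comparisons are formal or numerical. They are not used in any proof.

### 4.2. The semi-infinite limit and the boundary expansion

For $m>0$ and $L\to\infty$, put $\omega=0$. Then $\mu=m$ and $R=(2/\pi)\arctan(\kappa/m)$. The mean spectral density $R/2$ in (3.3) should equal $\kappa/(\pi A^2)$, where $A$ is the scattering amplitude. This gives $A^2=\kappa/\arctan(\kappa/m)$. For $m<0$, the measure $\omega\,dq$ concentrates at $q=0$ with mass $|m|$. Then $R=1+2|m|/(\pi k)$ and $A^2=k^2/(|m|+\pi k/2)$. These are the two amplitudes found in [2].

The Weyl function is $M=c/D-\ln(k/2)-\gamma_E$. By (2.6),

$$M(-p^2)=-\ln(p/2)-\gamma_E-\frac mp+\frac J{p^3}+\dots.$$

For $v^{\rm sg}$ the corresponding expansion contains the term $7\zeta(3)a^2/(4p^2)$, and a constant $v_0$ in the potential adds $-v_0/(2p^2)$. The absence of a $p^{-2}$ term thus gives $v_0=56\zeta(3)m^2/\pi^4$, the value obtained in [2, 5].

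At $m=0$, a term $v_1z$ in the potential adds $-\pi^2v_1/(32p^3)$. Hence $v_1=-32J/\pi^2=256\Delta_C/(\pi L^3)$. This is the distant-wall correction derived in [4] from the boundary operator expansion.

### 4.3. A numerical check at the critical point

Take $L=1$ and $m=0$. Approximate $v$ by the Rosen–Morse potential $-\pi^2/(4\sin^2\pi z)$ treated in [5], shifted by a constant $s$. Then $D=(2/\pi)\cos\sqrt{\lambda-s}$, and (3.2) fixes $s\approx0.68$, leaving no adjustable parameter. The explicit Weyl function of this potential yields $c$, and hence approximations to $\mu$ and $\beta$.

The condition $c(\mu^2)=-1$ gives $\mu\approx0.21$. A coarse quadrature gives $\int\omega\,dq\approx0.21$, as (1.4) requires, and $J\approx0.271$. Corollary 3.3 then gives $\Delta_C\approx-0.0108$, in agreement with (1.6).

## 5. Concluding remarks

The self-consistent problem of the three-dimensional $n=\infty$ film has been reduced, at every temperature and thickness, to the scalar equations (1.3) and (1.4). Their solution is the conformal map associated with the obstacle $\ln(2\sin\alpha\sinh\beta)-mL$, so temperature enters only through the height of the obstacle. The spectrum, the determinant and the Casimir force are read off from this map. The potential follows from one linear integral equation.

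We do not claim that $\Delta_C$ can be expressed through classical constants. Nor have we proved that $\vartheta$ has the single minimum seen numerically in [7–9], although this is now a question about (1.3)–(1.5) alone. It would also be of interest to extend the construction to dimensions $2<d<4$ and to symmetry-breaking surfaces.
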